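\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HD}{\mathcal H}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\tlk}{\widetilde{lk}}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\alex}{alex}

\title[Crossing changes and strong inversions]{Crossing changes and the knot Floer spectral sequences of a strong inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parikh's two spectral sequences for a strongly invertible knot, including their invariance and the shift of Alexander gradings. No localization theorem is used. We show instead that Tate homology is unchanged when the quotient of the knot passes through the axis. This reduces the first spectral sequence to the unknot and the second to a tensor square.
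\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $\tau$ be an orientation preserving involution of $S^3$ with fixed circle $A$. An invariant knot $K$ which meets $A$ in two points is called \emph{strongly invertible}. The two points cut $A$ into half-axes, and a choice of oriented half-axis $A_1$ makes $K$ a \emph{directed} strongly invertible knot, or DSI. The image of $K\cup A_1$ in $S^3/\tau$ is the \emph{quotient knot} $\overline K$. We write $\F=\F_2$ and $\Lambda=\F[\theta,\theta^{-1}]$.

We give a new proof of the two main theorems of Parikh \cite{Par}.

\begin{theorem}\label{thm1}
Every strongly invertible knot $K$ has a spectral sequence with
\[
E_1=\HFK(K,0)\otimes\Lambda,\qquad E_\infty\cong\HF(S^3)\otimes\Lambda,
\]
all of whose pages are invariants of $(K,\tau)$.
\end{theorem}

The second theorem involves the singular butterfly link $S_b(K)$ and the axis linking number $\tlk(K)$, both recalled in Section~\ref{sec:butterfly}.

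\begin{theorem}\label{thm2}
Every DSI $K$ has a spectral sequence with
\[
E_1=\HFK(S_b(K))\otimes\Lambda,\qquad E_\infty\cong\HFK(\overline K)\otimes\Lambda,
\]
all of whose pages are invariants of the DSI. It is a direct sum over the Alexander gradings of $S_b(K)$.
\begin{itemize}
\item For $a\in\Z$, the summand in grading $2a-\tlk(K)-\frac12$ has $E_\infty\cong\HFK(\overline K,a)\otimes\Lambda$.
\item Every other summand has $E_\infty=0$.
\end{itemize}
\end{theorem}

\subsection{Background}
Both spectral sequences come from the Tate complex of $\tau$, and the problem is to compute the homology of that complex. Parikh uses Large's extension \cite{Lar} of the Seidel--Smith localization theorem \cite{SS}. He checks its hypothesis on tangent and normal bundles by K-theory, and he finds the grading shift with grid diagrams and Hendricks's results on periodic knots \cite{Hen}. In related settings there are more direct checks of the bundle hypothesis \cite{Lar,HLL,BP}, but these arguments still rest on Large's theorem. Lipshitz and Treumann \cite{LT} prove localization results algebraically, subject to a formality condition on bordered algebras which they verify in genus at most two.

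Our proof never compares holomorphic curves in a cover with those in its quotient, except when the cover is trivial. It has three steps.
\begin{enumerate}
\item A crossing change between the image of $K$ and the axis can be realized by moving the basepoints within one $3\times3$ block of a symmetric Heegaard diagram.
\item Filter the generators by the number of vertices of the block that they use. The part using one vertex carries a free action, and the part using two is acyclic. The remaining part does not notice the move. So Tate homology does not change.
\item Such crossing changes reduce Theorem~\ref{thm1} to a complex with one generator, and Theorem~\ref{thm2} to the tensor square of the complex of $\overline K$.
\end{enumerate}
The grading shift then follows from Murasugi's congruence \cite{Mur}.

Several ingredients are borrowed. The equivariant complex and its invariance follow Seidel--Smith \cite{SS}, Seidel \cite{Sei} and Hendricks--Lipshitz--Sarkar \cite{HLS}; see Kang \cite{Kang} for diagrams of higher genus. This part of the theory is also used in \cite{Par}, and it says nothing about fixed sets. Sorting generators by local intersection points is how skein exact sequences are proved in \cite{OScube}, and a block like ours occurs in the grading computation of \cite[Appendix A]{Par}. The Tate homology of a tensor square is classical, and it is the starting point of \cite{LT} and \cite{Sei}. What appears to be new is the invariance in step (2) and its use in place of a localization theorem.

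\subsection*{Organization}
Section~\ref{sec:top} contains the knot theory, and Section~\ref{sec:diag} translates it into Heegaard diagrams. In Section~\ref{sec:ss} we recall the Tate complex, carry out step (2), and prove both theorems. Appendix~\ref{app} computes an Alexander polynomial modulo $2$.

\section{Background}\label{sec:top}

\subsection{Topological preliminaries}
The image of $K\cup A$ in $S^3/\tau\cong S^3$ is a theta-curve $\Theta$. Its edges are the image $e$ of $K$, the image $e_1$ of $A_1$, and the image $e_0$ of the other half-axis. We orient all three from a vertex $v_-$ to a vertex $v_+$, following $A_1$. The circle $e_0\cup e_1$ is unknotted, and $e\cup e_1=\overline K$. Conversely, any labeled theta-curve with $e_0\cup e_1$ unknotted determines a DSI in the double cover branched along $e_0\cup e_1$. We consider only such theta-curves. They are preserved by crossing changes which involve $e$.

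Let $\Theta(\overline K)$ be obtained from $\overline K=e\cup e_1$ by taking $e_0$ to be a parallel copy of $e_1$. It depends only on the oriented knot $\overline K$, since any twisting of $e_0$ about $e_1$ can be undone at a vertex.

\begin{lemma}\label{lem:untie}
\begin{enumerate}
\item Crossing changes between $e$ and $e_0$ turn $\Theta$ into $\Theta(\overline K)$.
\item Crossing changes between $e$ and the edges $e_0,e_1$ turn $\Theta$ into the planar theta-curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a disk bounded by $e_0\cup e_1$ which meets the interior of $e$ transversely in finitely many points. Sweep $e_0$ across this disk until it lies next to $e_1$. It passes through $e$ finitely many times, and $e\cup e_1$ does not move.

(2) A generic homotopy of $e$ to a standard arc consists of isotopies and crossing changes of $e$ with $e_0$, $e_1$ or itself. We remove the last kind by the light bulb trick. A self-crossing change replaces the later of two strands of $e$ by its band sum with a meridian of the earlier one. Slide this meridian back along $e$, dragging the band, and then over $v_-$. It becomes a band sum of meridians of $e_0$ and $e_1$. So the self-crossing change is a crossing change with $e_0$ together with one with $e_1$.
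\end{proof}

\subsection{The singular butterfly link}\label{sec:butterfly}
Surgery on $K$ along an invariant band with core $A_1$ gives a $2$-periodic link with quotient $\overline K$. Orient it so that both sides of the band follow $A_1$, and orient $A$ by $A_1$. One twisting of the band gives two components with linking number zero. This is the \emph{butterfly link} $L^0$ of Boyle and Issa \cite{BI}, and $\tlk(K)$ is the linking number of one of its components with $A$. For $m\in\frac12\Z$, let $L^m$ be the result of adding $2m$ right-handed half twists to the band. Then $L^m$ is a knot when $m\notin\Z$, and
\begin{equation}\label{eq:lk}
lk(L^m,A)=2\tlk(K)+2m .
\end{equation}
The singular knot $S=S_b(K)$ has one double point, which lies in the band. Its negative resolution is $L^0$ and its oriented smoothing is $L^{1/2}$. These are the conventions of \cite[Appendix A]{Par}.

The graded Euler characteristic of $\HFK(S)$ is the Alexander polynomial of $S$ \cite[Theorem 1.1]{OSS}. In the normalization of \cite{Par} this is
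\begin{equation}\label{eq:euler}
\Delta_S(t)=\Delta_{L^0}(t)-t^{-1/2}\Delta_{L^{1/2}}(t).
\end{equation}

\section{Equivariant Heegaard diagrams}\label{sec:diag}

\subsection{Lifted diagrams}
A \emph{diagram for $\Theta$} is a Heegaard diagram $(\overline\Sigma,\overline{\boldsymbol\alpha},\overline{\boldsymbol\beta})$ of $S^3$, of genus $g\ge1$, with the following properties. The surface meets $e,e_0,e_1$ in single points $\overline w,p_0,p_1$, and $v_-$ lies in the $\alpha$-handlebody. In each handlebody, $\Theta$ misses the compressing disks and is an unknotted tripod in the ball that they cut out.

This is the same thing as a sutured Heegaard diagram for the exterior of $\Theta$ with three meridional sutures. Hence diagrams exist, and up to diffeomorphism any two are related by isotopies, handleslides and (de)stabilizations away from the three points \cite[Propositions 2.13--2.15]{Juh}.

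The compressing disks miss the branch locus, so each has two disjoint lifts. We obtain a genus $2g$ diagram $\HD=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $S^3$, in which $\tau$ exchanges the curves in pairs. Let $\bw=\{w_1,w_2\}$ be the preimage of $\overline w$, and let $z$ be the preimage of $p_1$.

With the basepoints $w_1,w_2$, this is a doubly pointed diagram for $K$. With the basepoints $w_1,w_2,z$, it is a diagram for the graph obtained from $K\cup A_1$ by contracting $A_1$ to $z$. That graph is $S_b(K)$, up to twisting at the vertex. The twisting is invisible in the diagram and affects only the normalization \eqref{eq:euler}. So the Floer complexes which count strips avoiding
\[
Z=\{w_1,w_2\}\qquad\text{and}\qquad Z=\{w_1,w_2,z\}
\]
compute $\HFK(K)$ and $\HFK(S_b(K))$ respectively. Their Alexander gradings satisfy
\begin{align*}
\alex_K(x)-\alex_K(y)&=n_{w_2}(D)-n_{w_1}(D),\\
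\alex_S(x)-\alex_S(y)&=2n_z(D)-n_\bw(D)
\end{align*}
for any domain $D$ from $x$ to $y$, where $n_\bw=n_{w_1}+n_{w_2}$.

\subsection{The action on gradings}\label{sec:gradings}
Since $\HD$ presents $S^3$, any two generators are joined by a domain, which is unique up to adding multiples of $\Sigma$. Let $h$ be an additive, $\tau$-invariant function of domains with $h(\Sigma)=0$. Then $h(D)=\tilde h(x)-\tilde h(y)$ for some function $\tilde h$ on generators. The difference $\tilde h(\tau x)-\tilde h(x)$ is independent of $x$, and it changes sign when $x$ is replaced by $\tau x$. Thus $\tilde h$ is $\tau$-invariant. This applies to
\begin{itemize}
\item the Alexander grading $\alex_S$;
\item the integer grading $\gr$ defined by $h=\mu-n_\bw$, where $\mu$ is the Maslov index;
\item the \emph{action} defined by $h=\operatorname{area}-\frac12n_\bw$, for any $\tau$-invariant assignment of areas to the regions with total area $1$.
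\end{itemize}

On the other hand, $\tau$ exchanges $w_1$ and $w_2$, so $\alex_K(x)+\alex_K(\tau x)$ is a constant $c$. Counting generators gives $\Delta_K(t)\equiv t^c\Delta_K(t^{-1})\pmod 2$. As $\Delta_K$ is symmetric and nonzero modulo $2$, we have $c=0$. That is,
\begin{equation}\label{eq:flip}
\alex_K(\tau x)=-\alex_K(x).
\end{equation}

\subsection{A local move}
Consider the square on the right of Figure~\ref{fig}, cut into nine cells by two horizontal $\alpha$-arcs and two vertical $\beta$-arcs. Its quotient by the half-turn is a disk $Q$ containing one $\alpha$-arc $\xi$ and one $\beta$-arc $\eta$. These bound a bigon around the branch point $p$. The corner cells descend to two cells, in which we mark points $\overline w$ and $\overline w'$.

Suppose a diagram for $\Theta$ contains $Q$, with $p=p_i$ and with no other curves or marked points there. The \emph{move at $p_i$} replaces $\overline w$ by $\overline w'$, or the reverse.

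\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[red,thick] plot[domain=-1.7:1.7,variable=\y] ({(\y*\y-1)*.7},{\y});
\draw[blue,thick] plot[domain=-1.7:1.7,variable=\y] ({(1-\y*\y)*.7},{\y});
\fill (0,0) circle (1.5pt) node[below]{$p$};
\node at (0,1.55){$\overline w$}; \node at (0,-1.55){$\overline w'$};
\node[red] at (1.6,1.7){$\xi$}; \node[blue] at (-1.6,1.7){$\eta$};
\begin{scope}[xshift=6cm]
\foreach \s in {-.7,.7}{
\draw[red,thick](-1.8,\s)--(1.8,\s);
\draw[blue,thick](\s,-1.8)--(\s,1.8);}
\node at (0,0){$R$};
\node at (1.3,1.3){$w_1$}; \node at (-1.3,-1.3){$w_2$};
\node at (-1.3,1.3){$w_1'$}; \node at (1.3,-1.3){$w_2'$};
\end{scope}
\end{tikzpicture}
\caption{Left: the disk $Q$. Right: its double cover. The points $w_1,w_2$ occupy the northeast and southwest cells, the points $w_1',w_2'$ occupy the other two corner cells, and the central rectangle $R$ covers the bigon.}\label{fig}
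\end{figure}

\begin{lemma}\label{lem:move}
If two theta-curves differ by a crossing change between $e$ and $e_i$, then they have diagrams which differ by the move at $p_i$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the first theta-curve. A crossing change adds a full twist to two parallel strands. So there is a ball $Q\times[-1,1]$ which meets $\Theta$ in two upward vertical segments, and the change twists these segments once. We put the segment of $e_i$ over $p$. We put the segment of $e$ over $\overline w$ or $\overline w'$, a choice to be made below.

Cut $\Theta$ into two tripods, at the points of $Q\times\{0\}$ and at a point of the third edge. Let $N_-$ be the union of $Q\times[-1,0]$ and a thin neighborhood of the tripod containing $v_-$. Define $N_+$ similarly. Both $\xi$ and $\eta$ separate $p$ from $\overline w$ and $\overline w'$. Hence $N_-$ and $N_+$ are solid tori with meridian disks $\xi\times[-1,0]$ and $\eta\times[0,1]$. Cutting along these disks leaves balls containing unknotted tripods.

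The solid tori meet in two disks, whose boundaries are sutures on the exterior of $N_-\cup N_+$. A sutured Heegaard splitting of this exterior enlarges $N_-$ and $N_+$ by $1$-handles to a Heegaard splitting of $S^3$. We keep the feet of the handles off the meridian disks. The cocores and the two meridian disks then give a diagram for $\Theta$ which contains $Q\times\{0\}$ as in Figure~\ref{fig}.

Now move the basepoint to its other position. The new edge $e$ must travel there in the complement of $\xi\times[-1,0]$, and return in the complement of $\eta\times[0,1]$. Each trip is half a turn about $\{p\}\times[-1,1]$, and the two have the same direction. So the move adds a full twist. Starting from $\overline w$ and starting from $\overline w'$ give opposite twists, and we choose the required one.
\end{proof}

\section{Spectral sequences for strongly invertible knots}\label{sec:ss}

\subsection{The Tate complex}
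We recall the Borel construction, in the form used in \cite{Sei}; see also \cite[Section 2]{SS} and \cite[Section 3]{HLS}. Fix one of the two sets $Z$. Let $\mathcal J$ be the contractible space of paths of nearly symmetric almost complex structures on $\Sym^{2g}(\Sigma)$ \cite[Section 3.1]{OS}. We define it using a $\tau$-invariant K\"ahler structure and a $\tau$-invariant set of points which contains $Z$ and meets every region. Holomorphic strips for these structures have nonnegative domains.

The function $\sum_k k\sigma_k^2$ on $S^\infty$ has two critical points $\pm\sigma^k$ of each index $k$. Choose a generic family $J_\sigma\in\mathcal J$, for $\sigma\in S^\infty$, with $J_{-\sigma}=\tau_*J_\sigma$. We require it to be constant near each critical point and invariant under the shift $(\sigma_0,\sigma_1,\dots)\mapsto(0,\sigma_0,\dots)$. Let $(C,\partial)$ be the Floer complex defined by $J_{\sigma^0}$ and $Z$.

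For $k\ge1$, let $\mathcal M_k^\pm(D)$ be the space of pairs $(\sigma(s),u(s,t))$, modulo translation in $s$, where $\sigma$ is a downward flow line from $\pm\sigma^k$ to $\sigma^0$ and $u$ is a $J_{\sigma(s)}$-holomorphic strip with domain $D$. It has dimension $\mu(D)+k-1$. Put
\[
d_kx=\sum_y\Big(\sum_{D:\,x\to y}\#\mathcal M_k^+(D)+\sum_{D:\,\tau x\to y}\#\mathcal M_k^-(D)\Big)\,y,
\]
summing over domains of index $1-k$ which miss $Z$. The \emph{Tate complex} is $C\otimes\Lambda$ with differential $d=\partial+\sum_{k\ge1}\theta^kd_k$. A bubble would cover $Z$, so the one-dimensional moduli spaces end only in broken pairs, and $d^2=0$. We write $T(\HD)$ for this complex when $Z=\{w_1,w_2\}$, and $T_S(\HD)$ when $Z=\{w_1,w_2,z\}$.

A constant strip has index $0$, and there is one flow line from each of $\pm\sigma^1$ to $\sigma^0$. Thus $d$ has the following property.
\begin{itemize}
\item[$(*)$] The coefficient of $\theta^k$ in $dx$ counts nonnegative domains of index $1-k$ which start at $x$ or $\tau x$ and miss $Z$. The zero domains contribute exactly $\theta(x+\tau x)$.
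\end{itemize}

Set $\gr(\theta)=-1$. By $(*)$ and Section~\ref{sec:gradings}, $d$ has degree $-1$, so the sum defining it is finite. Moreover, $T_S$ splits along $\alex_S$, and $T$ splits along $|\alex_K|$. Both complexes are finite dimensional in each degree. Filtering by powers of $\theta$ therefore gives a convergent spectral sequence with
\[
E_1=H(C,\partial)\otimes\Lambda .
\]
Graded $\Lambda$-modules are free, and $E_\infty$ has the same rank as the homology of the Tate complex. The same holds for each summand.

\begin{proposition}\label{prop:inv}
Up to isomorphism, the spectral sequences of $T(\HD)$ and $T_S(\HD)$, from $E_1$ on and with their splittings, depend only on $\Theta$.
\end{proposition}

\begin{proof}
This is the usual argument; compare \cite[Theorem 1.1]{HLS} and \cite[Section 2]{Kang}. For each change of choices it suffices to find a homogeneous chain map $F=\sum_{k\ge0}\theta^kF_k$ which respects the splittings, with $F_0$ a quasi-isomorphism for $\partial$. For a change of almost complex structures, count continuation strips paired with parametrized flow lines in $S^\infty$. Then $F_0$ is the ordinary continuation map.

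The covering is trivial over the annulus or pair of pants supporting an isotopy or handleslide. So such a move lifts to two disjoint moves exchanged by $\tau$. Say it replaces $\boldsymbol\beta$ by $\boldsymbol\beta'$. After breaking isotopies into small steps and perturbing downstairs, we may assume that $(\Sigma,\boldsymbol\beta,\boldsymbol\beta')$ is a standard diagram for $\#^{2g}(S^1\times S^2)$. It has $2^{2g}$ generators and zero differential. Its generator of top degree is unique, hence fixed by $\tau$.

Define $F_k$ like $d_k$, using parametrized flow lines and triangles which miss $Z$ and have a corner at this top generator. A nonconstant strip breaking off at that corner has positive index. So in one-dimensional moduli spaces only strips of index one break off there, and these cancel because the differential is zero. Hence $F$ is a chain map. Its leading term is the ordinary triangle map, which is a quasi-isomorphism \cite[Section 9]{OS}, \cite[Section 9]{JTZ}. All these maps count domains missing $Z$, so they respect the splittings.

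After handleslides, a stabilization may be assumed to take place next to $\overline w$. It lifts to stabilizations next to $w_1$ and $w_2$. For almost complex structures which are split there, strips missing $Z$ are constant in the two new coordinates, as in \cite[Theorem 10.1]{OS}. The two Tate complexes are then isomorphic.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $G$ be a subquotient complex of $T$ or $T_S$ spanned by a $\tau$-invariant set of generators. Then $G$ is acyclic if either
\begin{enumerate}
\item $\tau$ acts freely on that set, or
\item $G$ is acyclic for the differential $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), give every region positive area and filter by action. By $(*)$, the associated graded differential is $\theta(1+\tau)$, which is exact on a free orbit. For (2), filter by powers of $\theta$.
\end{proof}

\subsection{Tate homology and crossing changes}

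\begin{proposition}\label{prop:key}
Let $\HD$ and $\HD'$ be the lifts of two diagrams which differ by the move at $p_i$. Then $H(T(\HD))\cong H(T(\HD'))$. If $i=0$, then also $H(T_S(\HD))\cong H(T_S(\HD'))$, by an isomorphism which shifts $\alex_S$ by a constant.
\end{proposition}

\begin{proof}
We treat both statements at once. The hypotheses ensure that the rectangle $R$ of Figure~\ref{fig} contains no point of $Z$. The two diagrams have the same curves, and we use the same family $J_\sigma$ for both. The differentials then differ only in whether domains must miss $\bw$ or $\bw'=\{w_1',w_2'\}$.

Let $\nu(x)\in\{0,1,2\}$ be the number of vertices of $R$ which belong to the generator $x$. It is $\tau$-invariant. Let $D$ be a domain from $x$ to $y$. At a vertex $q$ of $R$, the multiplicities of $D$ in the four quadrants satisfy the corner relation
\[
n_{NE}+n_{SW}-n_{NW}-n_{SE}=\epsilon\,(1_{q\in x}-1_{q\in y}),
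\]
where the sign $\epsilon$ is the same at all four vertices. Add the four relations. The cell $R$ and the four cells which share a side with it cancel, leaving
\begin{equation}\label{eq:key}
n_\bw(D)-n_{\bw'}(D)=\epsilon\,(\nu(x)-\nu(y)).
\end{equation}

By $(*)$ and \eqref{eq:key}, the function $\nu$ filters both Tate complexes, in opposite directions. In both cases the associated graded differential counts exactly those domains which miss $\bw$ and $\bw'$. So the two complexes have the same associated graded complex $G_0\oplus G_1\oplus G_2$, where $\nu=j$ on $G_j$.

The involution acts freely on the vertices of $R$, so a generator fixed by $\tau$ has even $\nu$. Hence $G_1$ is acyclic by Lemma~\ref{lem:vanish}(1).

A generator of $G_2$ contains two opposite vertices of $R$. Exchanging them for the other two matches the generators of $G_2$ in pairs. Filter $(G_2,\partial)$ by action, giving $R$ area zero and all other regions positive area. The associated graded differential counts only positive multiples of $R$, and by the corner relation only $R$ itself can occur. An empty embedded rectangle has one holomorphic representative modulo $2$ \cite[Theorem 3.4]{SW}. So the associated graded differential cancels each pair, and $G_2$ is acyclic by Lemma~\ref{lem:vanish}(2).

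Both Tate complexes therefore have homology $H(G_0)$. Finally, \eqref{eq:key} shows that the two gradings $\alex_S$ differ by a constant on $G_0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemmas~\ref{lem:untie}(2) and~\ref{lem:move} and Propositions~\ref{prop:inv} and~\ref{prop:key}, the rank of $H(T(\HD))$ is the same for $\Theta$ as for the planar theta-curve. The latter has a genus one diagram with one intersection point. Its lift has one generator, so the rank is one.

By \eqref{eq:flip}, $\tau$ acts freely on the generators with $\alex_K\ne0$. They span a summand of $T(\HD)$, which is acyclic by Lemma~\ref{lem:vanish}(1). The spectral sequence of the complementary summand therefore has
\[
E_1=\HFK(K,0)\otimes\Lambda,\qquad E_\infty\cong\Lambda\cong\HF(S^3)\otimes\Lambda .
\]

It is an invariant of the DSI by Proposition~\ref{prop:inv}. It does not depend on the direction either. Indeed, $T(\HD)$ does not distinguish $p_0$ from $p_1$. Exchanging $v_-$ and $v_+$ replaces $\HD$ by $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha)$, and the reflection $t\mapsto1-t$ of strips identifies the two Tate complexes.
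\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We use the spectral sequence of $T_S(\HD)$. Its $E_1$ page, splitting and invariance have been established, so only the ranks of $E_\infty$ remain. Let $P(t)=\sum_s r_st^s$, where $r_s$ is the rank of $H(T_S(\HD))$ in Alexander grading $s$. We first show that, for some $c$,
\begin{equation}\label{eq:P}
P(t)=t^c\sum_{a\in\Z}\dim\HFK(\overline K,a)\,t^{2a}.
\end{equation}
By Lemmas~\ref{lem:untie}(1) and~\ref{lem:move} and Propositions~\ref{prop:inv} and~\ref{prop:key}, it suffices to do so for one diagram of $\Theta(\overline K)$.

By Sarkar and Wang \cite{SW}, $\overline K$ has a diagram with basepoints $\overline w,p_1$ in which every region not containing $p_1$ is a bigon or a rectangle. In such a diagram the differential counts empty embedded bigons and rectangles. Let $\overline C$ be its knot Floer complex. Placing $p_0$ next to $p_1$ gives a diagram for $\Theta(\overline K)$. Its lift consists of two copies of the diagram, joined by a neck inside the region containing $z$. Thus $C=\overline C\otimes\overline C$, with $\tau$ exchanging the factors. Up to a constant, $\alex_S$ is the sum of the Alexander gradings of the factors.

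Let $D\ne0$ be a nonnegative domain from $x$ to $y$ which misses $Z$. Lipshitz's formula \cite[Corollary 4.10]{Lip} expresses $\mu(D)$ as the Euler measure of $D$ plus $n_x(D)+n_y(D)$. The Euler measure is nonnegative, as $D$ is made of bigons and rectangles. Also $n_x(D)+n_y(D)>0$, since otherwise $D$ would have no boundary and would be a multiple of $\Sigma$. Hence $\mu(D)>0$, and $(*)$ gives
\[
d=\partial+\theta(1+\tau).
\]

Write $\overline C$ as the graded direct sum of $V=\HFK(\overline K)$ and an acyclic complex. Then $C$ is the direct sum of $V\otimes V$ and a $\tau$-invariant acyclic complex. The second summand contributes nothing, as one sees by filtering by powers of $\theta$. On $V\otimes V$ the differential is $\theta(1+\tau)$. If $\{x_j\}$ is a homogeneous basis of $V$, the elements $x_j\otimes x_k$ with $j\ne k$ cancel in pairs, and the elements $x_j\otimes x_j$ give a basis of the homology. This proves \eqref{eq:P}.

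It remains to find $c$. The rank of a finitely generated graded complex over $\Lambda$ has the same parity as the rank of its homology. So $P\equiv\Delta_S\pmod2$, and \eqref{eq:P} gives
\[
\Delta_S(t)\equiv t^c\,\Delta_{\overline K}(t^2)\pmod 2.
\]
Since $\Delta_{\overline K}$ is nonzero modulo $2$, Lemma~\ref{lem:poly} forces $c=-\tlk(K)-\frac12$. With this value, \eqref{eq:P} is the assertion of the theorem.
\end{proof}

\appendix
\section{The Alexander grading shift}\label{app}

\begin{lemma}\label{lem:poly}
For $S=S_b(K)$ we have $\Delta_S(t)\equiv t^{-\tlk(K)-1/2}\,\Delta_{\overline K}(t^2)\pmod2$.
\end{lemma}

\begin{proof}
Work modulo $2$. Put $\ell=\tlk(K)$ and $\langle n\rangle=t^{n/2}+t^{-n/2}$. Murasugi's congruence \cite{Mur} concerns a $2$-periodic knot $L$ with quotient $\overline L$ and linking number $\lambda$ with its axis. For symmetrized Alexander polynomials it reads
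\[
\langle1\rangle\,\Delta_L(t)\equiv\langle\lambda\rangle\,\Delta_{\overline L}(t^2).
\]
By \eqref{eq:lk}, it gives $\langle1\rangle\Delta_{L^{\pm1/2}}\equiv\langle2\ell\pm1\rangle\Delta_{\overline K}(t^2)$. The Conway skein relation at a crossing of the band is
\[
\langle1\rangle\Delta_{L^0}\equiv\Delta_{L^{1/2}}+\Delta_{L^{-1/2}} .
\]
Since $\langle2\ell+1\rangle+\langle2\ell-1\rangle=\langle1\rangle\langle2\ell\rangle$, it follows that $\langle1\rangle\Delta_{L^0}\equiv\langle2\ell\rangle\Delta_{\overline K}(t^2)$. Substituting in \eqref{eq:euler},
\[
\langle1\rangle\Delta_S\equiv\big(\langle2\ell\rangle+t^{-1/2}\langle2\ell+1\rangle\big)\Delta_{\overline K}(t^2)
\equiv\big(t^{-\ell}+t^{-\ell-1}\big)\Delta_{\overline K}(t^2).
\]
Dividing by $\langle1\rangle$ gives the result.
\end{proof}

\end{document}
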